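\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dist}{\operatorname{dist}}

\title{Homogenization of non-local energies on measurable sets:\\ separation of scales without convexity or periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-local energies with interaction length $\e$ on measurable sets with a microstructure of size $\delta$. The integrands have $p$-growth and may be non-convex, the functions are vector valued, and the kernel is a measure whose Fourier transform vanishes at infinity. (i) If $\delta\ll\e$, the sets need not be periodic, and their only effect is to multiply the limit energy density by the square of their volume fraction. The condition on the kernel is necessary for this. (ii) If $\e/\delta\to\kappa\in(0,+\infty]$ and the set is periodic, we characterize coerciveness and compute the limit, also for oscillating integrands. For scalar $p$-energies the cell formula holds on every measurable periodic set. (iii) If $\e\ll\delta$, the limit on a measurable set may not exist. On arrays of disjoint Lipschitz inclusions, where it is zero, we compute the limits of the rescaled scalar energies, which may be local or non-local.

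\smallskip
{\bf MSC Class (2020): 49J45, 35B27, 74Q05, 42A38}
\end{abstract}

\section{Introduction}
This paper is concerned with non-local energies whose domain of integration is a finely structured set, on which we impose neither regularity nor topological connectedness. The model is
\begin{equation}\label{model}
\frac1{\e^{d+p}}\int_{\Omega\cap E_\e}\int_{\Omega\cap E_\e}\varphi\Big(\frac{y-x}\e\Big)|u(y)-u(x)|^p\,dx\,dy,
\end{equation}
where $E_\e\subset\R^d$ oscillates at a scale $\delta=\delta_\e\to0$. For $E_\e=\R^d$ the limit goes back to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{P1}, and general integrands are treated in \cite{AABPT}. If $E_\e=\e E$ with $E$ periodic, connected and Lipschitz, homogenization follows from the extension theorems of \cite{BP,BCD}.

Our starting point is the work of Braides, Scalabrino and Trifone \cite{BST}. They take $p=2$, a radially decreasing $\varphi$, and $E_\e=\delta(K+\Z^d)$, where the inclusions $K+k$ are compact, connected and disjoint. They find three regimes. For $\e\ll\delta$ the $\Gamma$-limit is zero. For $\e\sim\delta$ it is given by a cell formula, provided the kernel reaches far enough to connect all the inclusions. For $\delta\ll\e$ it is $|K|^2$ times the limit without holes. The proof of this separation of scales uses periodicity and convexity to reduce to one cell, and monotonicity to reduce to $\varphi=\chi_{B_1}$.

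The closest later result is due to Brusca \cite{Br}, who treats the three regimes for periodic convex integrands with $p$-growth, on domains without holes and for kernels bounded from below near the origin. For $\delta\ll\e$ he identifies the limit under a symmetry condition or for non-integrable kernels, and otherwise obtains only bounds. Fractional kernels behave differently; see \cite{BMP,FBS}.

\bigskip
We replace $\varphi\,d\xi$ by a finite measure $\nu$ with finite $p$-th moment, and $|t|^p$ by an integrand $W$ with $p$-growth on $\R^m$, not necessarily convex. The only structural assumption is that the Fourier transform of $\nu$ vanishes at infinity; that is, $\nu$ is a \emph{Rajchman measure} \cite{Ly}. This holds for all integrable $\varphi\ge0$, and also for the surface measure on a sphere if $d\ge2$. We obtain the following.

\smallskip
(i) (\emph{separation of scales}) Let $\delta\ll\e$, and let $E_\e$ be any measurable sets whose volume fractions in the cubes of side $\delta$ are bounded from below and converge to a function $\theta$. Then the $\Gamma$-limit is
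\[
\int_\Omega\theta(x)^2\,W_{\rm hom}(\nabla u)\,dx,
\]
where $W_{\rm hom}$ is the limit density without holes (Theorem \ref{main}). For every kernel that is not a Rajchman measure this statement is false (Theorem \ref{nec}).

\smallskip
(ii) (\emph{homogenization}) Let $E_\e=\delta E$ with $E$ measurable and periodic, and let $\e/\delta\to\kappa\in(0,+\infty]$. Coerciveness is characterized by a non-local form of Zhikov's $p$-connectedness \cite{Zh} (Theorem \ref{comp}). Under this condition we compute the limit, allowing $W$ to oscillate as well (Theorem \ref{main}). This determines the limit in the case left open in \cite{Br}, where a corrector turns out to survive (Remark \ref{convex}). For the scalar energies \eqref{model} connectedness is not needed (Theorem \ref{deg}), which covers the partially connected range set aside in \cite[Remark 2.4]{BST}.

\smallskip
(iii) (\emph{rescaled limit}) If $\e\ll\delta$, on a general measurable periodic set there may be no limit (Proposition \ref{nolimit}). For Lipschitz inclusions we go beyond the zero limit of \cite{BST} and compute the limits of the rescaled energies \eqref{model} (Theorem \ref{resc}). They are determined by the tail of the kernel, and may be non-local.

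\bigskip
The main idea is to study the distribution of the difference quotients instead of the energy. Its Fourier transform is a convolution operator tested on the bounded functions $\chi_{E_\e}e^{i\tau\cdot u/\e}$, and for a Rajchman kernel this operator only sees averages at scale $\delta$. This takes the place of Jensen's inequality. Extension operators are replaced by a Poincar\'e inequality in measure. We combine these two tools with the blow-up method \cite{FM,BMS}, also used in \cite{BST}, with unfolding \cite{CDG}, and with the decomposition lemma of \cite{FMP}. We do not treat $p=1$ or kernels of infinite mass; the latter are allowed in \cite{Br}.

\section{Notation and statement of the results}
We fix $1<p<+\infty$ and a bounded connected Lipschitz open set $\Omega\subset\R^d$. We write $Q=[0,1)^d$ and $\T^d=\R^d/\Z^d$; ``periodic'' means $\Z^d$-periodic. A \emph{kernel} is a non-negative Borel measure $\nu$ on $\R^d$ with
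\[
\nu(\{0\})=0,\qquad 0<\int(1+|\xi|^p)\,d\nu(\xi)<+\infty .
\]
The Rajchman condition is
\begin{equation}\label{R}\tag{R}
\widehat\nu(k):=\int e^{ik\cdot\xi}d\nu(\xi)\to0\quad\hbox{as }|k|\to+\infty.
\end{equation}
For $A\subset\R^d$ and $s>0$ we set $A[h]=A\cap(A-h)$ and
\[
D^s_\xi u(x)=\frac{u(x+s\xi)-u(x)}s,\qquad \En_s(u;A)=\int\!\int_{A[s\xi]}|D^s_\xi u|^p\,dx\,d\nu(\xi).
\]
Let $W:\T^d\times\T^d\times\R^d\times\R^m\to[0,+\infty)$ be continuous, with
\begin{equation}\label{growth}
\tfrac1C|t|^p-C(1+|\xi|^p)\le W(y,y',\xi,t)\le C(1+|\xi|^p+|t|^p).
\end{equation}
Given $\delta=\delta_\e\to0$ and measurable sets $E_\e\subset\R^d$, for $u\in L^p(\Omega;\R^m)$ we define
\[
F_\e(u)=\int\!\int_{(\Omega\cap E_\e)[\e\xi]}W\Big(\frac x\delta,\frac{x+\e\xi}\delta,\xi,D^\e_\xi u(x)\Big)dx\,d\nu(\xi).
\]
The \emph{model case} is $m=1$ and $W=|t|^p$, so that $F_\e(u)=\En_\e(u;\Omega\cap E_\e)$. For $d\nu=\varphi\,d\xi$ this is \eqref{model}.

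A set $G$ of positive measure is \emph{$s$-connected} if every $h\in L^\infty(G)$ with $\En_s(h;G)=0$ is constant on $G$. We consider two geometric settings.
\begin{itemize}
\item[(P)] $E_\e=\delta E$, with $E$ measurable, periodic and of positive measure, and $\e/\delta\to\kappa\in(0,+\infty]$. If $\kappa<+\infty$, the set $E$ is $\kappa$-connected.
\item[(N)] $\e/\delta\to+\infty$, and the functions $\theta_\e=P_\delta\chi_{E_\e}$ satisfy $\theta_\e\ge\theta_0>0$ and $\theta_\e\to\theta$ in $L^1(\Omega)$. Here $P_\delta$ denotes averaging on the cubes $\delta(k+Q)$, $k\in\Z^d$.
\end{itemize}
Note that (P) with $\kappa=+\infty$ implies (N), with $\theta=|E\cap Q|$. The lower bound in (N) cannot be omitted: if $\nu$ is supported in $B_1$, removing from $\R^d$ a slab of width $2\e$ gives $\theta=1$, but allows jumps at no cost.

\subsection{Definition of convergence and coerciveness}
We write $u_\e\to u$ if
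\begin{equation}\label{conv}
\lim_{\e\to0}\int_{\Omega\cap E_\e}\min\{|u_\e-u|,1\}\,dx=0 .
\end{equation}

\begin{Theorem}\label{comp}
Assume \eqref{R}, and either {\rm(P)} or {\rm(N)}. If $\sup_\e F_\e(u_\e)<+\infty$ then, up to subsequences and additive constants, $u_\e\to u$ for some $u\in W^{1,p}(\Omega;\R^m)$.

Suppose moreover that $d\nu=\varphi\,d\xi$ and, if $\e/\delta\to\kappa<+\infty$, that $\int\varphi(\xi)\chi_E(x+\kappa\xi)\,d\xi>0$ for all $x\in\overline E$. Then $\|u_\e-u\|_{L^p(\Omega'\cap E_\e)}\to0$ for all $\Omega'\Subset\Omega$.

Conversely, if $\e=\kappa\delta$ and $E_\e=\delta E$, where the periodic set $E$ has positive measure and is not $\kappa$-connected, then the first conclusion fails.
\end{Theorem}

\subsection{$\Gamma$-convergence}
All $\Gamma$-limits are computed at functions in $L^p(\Omega;\R^m)$. Lower bounds are proved for the convergence \eqref{conv}, while recovery sequences converge in $L^p(\Omega;\R^m)$. Hence the results also hold for the strong $L^p$ convergence and, in the setting of \cite{BST}, for the convergences used there (see \cite[Remark 2.9]{BST}).

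For $E$ periodic, $z\in\R^{m\times d}$ and $0<\kappa<+\infty$ we set
\begin{align}
W^\kappa_E(z)&=\inf\frac1{N^d}\int\!\int_{NQ\cap E[\kappa\xi]}W\big(x,x+\kappa\xi,\xi,z\xi+w(x+\kappa\xi)-w(x)\big)\,dx\,d\nu,\label{Wk}\\
W^\infty_E(z)&=\inf\frac1{N^d}\int\!\int_{NQ}\int_{(E\cap Q)^2}W\big(y,y',\xi,z\xi+w(x+\xi,y')-w(x,y)\big)\,dy\,dy'dx\,d\nu .\label{Winf}
\end{align}
The infima are over $N\in\N$ and bounded measurable $w$ that are $N\Z^d$-periodic in $x$. If $W=W(\xi,t)$, we write $W_{\rm hom}=W^1_{\R^d}$.

\begin{Theorem}\label{main}
Assume \eqref{R}. In the following cases $F_\e$ $\Gamma$-converges to a functional $F$ with domain $W^{1,p}(\Omega;\R^m)$.

{\rm(a)} If {\rm(P)} holds, then $\displaystyle F(u)=\int_\Omega W_E^\kappa(\nabla u)\,dx$.

{\rm(b)} If {\rm(N)} holds and $W=W(\xi,t)$, then $\displaystyle F(u)=\int_\Omega\theta^2\,W_{\rm hom}(\nabla u)\,dx$.
\end{Theorem}

\begin{Remark}\label{convex}
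Let $W$ be convex in $t$. Averaging $w$ over translations in $x$ shows that $N=1$ suffices in \eqref{Wk}, that $W_{\rm hom}(z)=\int W(\xi,z\xi)\,d\nu$, and that
\begin{equation}\label{cvx}
W^\infty_E(z)=\inf_{w\in L^\infty(Q;\R^m)}\int\!\int_{(E\cap Q)^2}W\big(y,y',\xi,z\xi+w(y')-w(y)\big)\,dy\,dy'd\nu .
\end{equation}
In particular (b) contains \cite[Theorem 2.8]{BST}. If $d\nu=\varphi\,d\xi$, measurability of $W$ in $(y,y')$ is enough (Remark \ref{cara}). Thus \eqref{cvx} with $E=\R^d$ gives the limit for $\delta\ll\e$ in \cite{Br} for all integrable kernels, with no symmetry condition. The natural candidate discussed there corresponds to $w=0$, and it is in general too large. Indeed, let $m=1$ and $W=\alpha(y)t^2$ with $\alpha>0$ not constant. The derivative at $s=0$ of the integral in \eqref{cvx} along $w=s\alpha$ is
\[
-2\Big(\int z\xi\,d\nu\Big)\Big(\int_Q\alpha^2dy-\Big(\int_Q\alpha\,dy\Big)^2\Big),
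\]
which is not zero if $\int z\xi\,d\nu\ne0$.
\end{Remark}

Condition \eqref{R} is necessary for Theorem \ref{main}(b).

\begin{Theorem}\label{nec}
In the model case, let $\nu$ be a kernel that does not satisfy \eqref{R}. Then there are $\delta_\e$ and sets $E_\e$ satisfying {\rm(N)} with $\theta=\frac12$, and a linear function $u(x)=z\cdot x$, such that
\[
\Gamma\hbox{-}\liminf_{\e\to0}F_\e(u)>\frac{|\Omega|}4\int|z\cdot\xi|^pd\nu=\int_\Omega\theta^2\,W_{\rm hom}(\nabla u)\,dx .
\]
\end{Theorem}

The remaining results also concern the model case, with $E_\e=\delta E$. We set
\begin{equation}\label{cell}
f^\kappa_E(z)=\inf\Big\{\int\!\int_{Q\cap E[\kappa\xi]}|z\cdot\xi+w(y+\kappa\xi)-w(y)|^p\,dy\,d\nu:\ w\in L^\infty(\T^d)\Big\}.
\end{equation}
This is the $p$-th power of a seminorm. Let $V$ be the orthogonal complement of its null space, and let $\nabla_Vu$ be the projection on $V$ of the distributional gradient. For $p=2$ and $d\nu=\varphi\,d\xi$, \eqref{cell} is the cell formula of \cite{BST}, normalized by the factor $\kappa^{-d-2}$.

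\begin{Theorem}\label{deg}
Assume \eqref{R}. Let $E$ be any measurable periodic set, and let $\e/\delta\to\kappa\in(0,+\infty)$. Then the $\Gamma$-limit of $F_\e$ is $\int_\Omega f^\kappa_E(\nabla_Vu)\,dx$ if $\nabla_Vu\in L^p(\Omega;V)$, and $+\infty$ otherwise.

Suppose that $E=K+\Z^d$, where $K$ is the closure of a bounded connected open set with negligible boundary and the sets $K+k$ are disjoint. If $d\nu=\varphi\,d\xi$ and $\{\varphi>0\}=B_1$ up to a null set, then $V=\operatorname{span}\{k\in\Z^d:\dist(K,K+k)<\kappa\}$.
\end{Theorem}

We finally let $\kappa_\e=\e/\delta\to0$. For $E=K+\Z^d$ we define
\[
c^\e_k=\kappa_\e^{-p}\int|K\cap(K+k-\kappa_\e\xi)|\,d\nu(\xi),\qquad k\in\Z^d\setminus\{0\}.
\]
Let $R_\Omega=1+\operatorname{diam}\Omega$ and $\Sigma=S^{d-1}\times[0,R_\Omega]$. Let $\sigma_\e$ be the measure on $\Sigma$ with mass $c^\e_k|k|^p$ at the point $(k/|k|,\delta|k|)$, for $0<|k|\le R_\Omega/\delta$. For a finite measure $\sigma$ on $\Sigma$ we set
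\[
G_\sigma(u)=\int_\Sigma\|D^t_eu\|^p_{L^p(\Omega[te])}\,d\sigma(e,t).
\]
Here $D^0_eu=\partial_eu$, whose norm is $+\infty$ if it does not belong to $L^p(\Omega)$.

\begin{Theorem}\label{resc}
Let $E=K+\Z^d$, where $K$ is the closure of a bounded connected Lipschitz open set and the sets $K+k$ are disjoint. Let $\nu\ge c\chi_{B_r}d\xi$ for some $c,r>0$, and let $\e/\delta\to0$. If $\lambda_\e>0$ and $\sigma_\e/\lambda_\e$ converges weakly$^*$ to $\sigma$, then $F_\e/\lambda_\e$ $\Gamma$-converges to $G_\sigma$.

If $\liminf_\e c^\e_{e_i}/\lambda_\e>0$ for $i=1,\dots,d$, then sequences with $F_\e(u_\e)\le C\lambda_\e$ are precompact for \eqref{conv}, up to additive constants.
\end{Theorem}

With $\lambda_\e=\sigma_\e(\Sigma)$, when this is positive, the measures always converge along subsequences. Limits with a local and a non-local part also arise for general families of kernels without holes \cite{DDP}.

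\begin{Example}
(a) If $d\nu=\varphi\,d\xi$ and $|\xi|^{d+\alpha}\varphi(\xi)\to1$ as $|\xi|\to+\infty$, with $\alpha>p$, then $c_k^\e=\kappa_\e^{\alpha-p}(1+o(1))a_k$ uniformly in $k$, where $a_k=\int_K\int_{K+k}|x-y|^{-d-\alpha}dx\,dy$. Hence
\[
\Gamma\hbox{-}\lim_{\e\to0}\Big(\frac\delta\e\Big)^{\alpha-p}F_\e(u)=\int_\Omega\sum_{k\ne0}a_k|k\cdot\nabla u|^p\,dx .
\]

(b) If $\varphi(\xi)=e^{-|\xi|^2}$ and $K$ is a ball, then $\sum_{|k|>1}c^\e_k|k|^p=o(c^\e_{e_1})$. The $\Gamma$-limit of $F_\e/c^\e_{e_1}$ is $2\sum_i\int_\Omega|\partial_iu|^pdx$.

(c) Let $\varphi=\sum_j2^{-j}R_j^{-d-p}\chi_{B_{R_j}}$ with $R_j=2^{3^j}$, and let $\e_n=1/R_n$ and $\delta_n=\sqrt{\e_n}$. The terms with $j<n$ do not reach a different inclusion, and those with $j>n$ are negligible. The $\Gamma$-limit of $2^nF_{\e_n}$ is $|K|^2\int_\Omega\int_{\Omega\cap B_1(x)}|u(y)-u(x)|^pdy\,dx$. So non-local limits occur even for radially decreasing kernels.
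\end{Example}

Theorem \ref{deg} does not extend to $\kappa=0$.

\begin{Proposition}\label{nolimit}
Let $d=p=2$ and $d\nu=\chi_{B_1}d\xi$. There are a closed periodic set $E$ and two sequences $\kappa_n,\kappa_n'\to0$ such that, for every $\delta_n\to0$, the $\Gamma$-limit of $F_\e$ at $u(x)=x_1$ is zero along $(\e,\delta)=(\kappa_n\delta_n,\delta_n)$, while the $\Gamma$-liminf is positive along $(\kappa'_n\delta_n,\delta_n)$.
\end{Proposition}

\section{Compactness}
In this section we assume \eqref{R}. For $b\in L^1(\nu)$ let $T^b_sg(x)=\int b(\xi)g(x+s\xi)\,d\nu(\xi)$. This is the Fourier multiplier with symbol $\widehat{b\nu}(sk)$.

\begin{Lemma}\label{four}
The function $\widehat{b\nu}$ vanishes at infinity. Moreover:

{\rm(i)} $\|T^b_s-T^b_{s'}\|\to0$ as $s/s'\to1$, both on $L^2(\R^d)$ and on $L^2(\T^d)$;

{\rm(ii)} $\|T^b_\e-P_\delta T^b_\e P_\delta\|\to0$ on $L^2(\R^d)$ as $\delta/\e\to0$;

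{\rm(iii)} $T^b_s:L^2(B_R)\to L^2(\R^d)$ is compact for every $R$.
\end{Lemma}

\begin{proof}
The first claim is classical \cite{Ly}: it is clear for trigonometric polynomials $b$, which are dense in $L^1(\nu)$. Since $\widehat{b\nu}$ is also continuous, (i) follows. For (ii), Jensen's inequality gives $\|g-P_\delta g\|_2\le C\sup_{|h|\le\sqrt d\delta}\|g(\cdot+h)-g\|_2$. Hence
\[
\|(I-P_\delta)T^b_\e\|\le C\sup_k\ \min\{\delta|k|/\e,1\}\,|\widehat{b\nu}(k)|\to0,
\]
and the same holds for the adjoint of $T_\e^b$. For (iii), if $g_n\rightharpoonup0$ in $L^2(B_R)$ then $\widehat g_n\to0$ in $L^2_{\rm loc}$, while the symbol is small at high frequencies.
\end{proof}

We note that $\R^d$ is $1$-connected. Indeed, if $\En_1(h;\R^d)=0$, the periods of $h$ form a closed group containing the support of $\nu$. If this group were proper, it would lie in $\{\xi:k\cdot\xi\in2\pi\Z\}$ for some $k\ne0$. Then $\widehat\nu(jk)=\nu(\R^d)$ for all $j\in\Z$, contradicting \eqref{R}.

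\begin{Lemma}\label{rigid}
Let $s_n\to s>0$ and $\chi_{G_n}\overset*\rightharpoonup\vartheta$, where $G=\{\vartheta>0\}$ is $s$-connected. Let $0\le h_n\le1$ satisfy $\En_{s_n}(h_n;G_n\cap B_R)\to0$ for all $R$. Then there is a constant $h$ such that, along a subsequence, $\int_{G_n\cap B_R}|h_n-h|^2dx\to0$ for all $R$.
\end{Lemma}

\begin{proof}
Up to subsequences, $\chi_{G_n}h_n\overset*\rightharpoonup\vartheta h$ and $\chi_{G_n}h_n^2\overset*\rightharpoonup\vartheta(h^2+v)$, with $h,v\in L^\infty(G)$ and $v\ge0$. Since $h_n$ is bounded, the energies also vanish with the exponent $2$ in place of $p$. We expand the square and pass to the limit in each term by Lemma \ref{four}(i) and (iii). Writing $x'=x+s\xi$, we get
\[
\int\!\!\int\vartheta(x)\vartheta(x')\big(|h(x')-h(x)|^2+v(x)+v(x')\big)dx\,d\nu=0 .
\]
Thus $\En_s(h;G)=\En_s(v;G)=0$, so $h$ and $v$ are constant. By connectedness $\vartheta(x)\vartheta(x')$ does not vanish almost everywhere, so $v=0$. This is the claim.
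\end{proof}

Let $\ell=\delta$ if $\e/\delta$ has a finite limit, and $\ell=\e$ otherwise. We denote by $\widehat u_\e$ the multilinear interpolation on $\ell\Z^d$ whose value at $\ell k$ is a componentwise median of $u_\e$ on $E_\e\cap\ell(k+Q)$. It is defined on each $\Omega'\Subset\Omega$ for small $\e$.

\begin{Proposition}\label{decomp}
Assume {\rm(P)} or {\rm(N)}, and let $\sup_\e\En_\e(u_\e;\Omega\cap E_\e)<+\infty$. There is $C$ such that, for all $\Omega'\Subset\Omega$,
\begin{gather}
\limsup_{\e\to0}\sum_{k:\ \ell(k+Q)\cap\Omega'\ne\emptyset}\ell^d\|\nabla\widehat u_\e\|^p_{L^\infty(\ell(k+Q))}\le C,\label{grad}\\
\lim_{M\to+\infty}\limsup_{\e\to0}\big|\{x\in\Omega'\cap E_\e:|u_\e-\widehat u_\e|>M\e\}\big|=0.\label{tight}
\end{gather}
\end{Proposition}

\begin{proof}
We may take $m=1$. Let $s=\e/\ell$ and $G_k=\ell^{-1}E_\e-k$. If $\ell=\delta$ then $G_k=E$. If $\ell=\e$, every weak$^*$ limit of $\chi_{G_k}$ as $\e\to0$, with $k=k_\e$ arbitrary, is bounded from below by a fixed positive constant. In both cases Lemma \ref{rigid} applies to these sets, and there is $\eta_0>0$ with $|G_k\cap Q|>2\eta_0$ for all $k$ and small $\e$.

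Fix a ball $B\supset[0,2]^d$ and $0<\eta\le\eta_0$. We claim that there is $R$, with $B\subset B_R$, such that for $\e<1/R$, every $k$ and every measurable $v$, some interval $I$ satisfies
\begin{equation}\label{poinc}
|I|^p\le R\,\En_s(v;G_k\cap B_R),\qquad|\{x\in G_k\cap B:v(x)\notin I\}|\le\eta .
\end{equation}
Measuring sets inside $G_k\cap B$, take $I=[a,b]$ with
\[
a=\inf\{t:|\{v\le t\}|\ge\eta/2\},\qquad b=\sup\{t:|\{v\ge t\}|\ge\eta/2\}.
\]
The second inequality in \eqref{poinc} holds. Suppose that the first fails for $R=n$ and some $\e_n,k_n,v_n$, for all large $n$. Let $h_n$ be $(v_n-a_n)/(b_n-a_n)$ truncated to $[0,1]$. Its energy on $G_{k_n}\cap B_n$ is at most $1/n$, and it takes each of the values $0$ and $1$ on a subset of $G_{k_n}\cap B$ of measure at least $\eta/2$. This contradicts Lemma \ref{rigid} and proves the claim.

We apply \eqref{poinc} to $v(x)=u_\e(\ell(k+x))/\ell$, for the indices $k$ in \eqref{grad}. The energies $H_k=\En_s(v;G_k\cap B_R)$ satisfy $\sum_k\ell^dH_k\le CR^d\En_\e(u_\e;\Omega\cap E_\e)$. Since $\eta\le\eta_0$, the interval $I$ contains the medians of $v$ on $G_k\cap(j+Q)$ for $j\in\{0,1\}^d$. Hence it contains all the values of $\widehat u_\e/\ell$ on $\ell(k+Q)$, and $|\nabla\widehat u_\e|^p\le CRH_k$ on this cube. Taking $\eta=\eta_0$ gives \eqref{grad}. Moreover, $|u_\e-\widehat u_\e|^p\le\ell^pRH_k$ on $E_\e\cap\ell(k+Q)$, outside a set of measure at most $\eta\ell^d$. So the measure in \eqref{tight} is at most $C\eta+C_\eta M^{-p}$, and $\eta$ is arbitrary.
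\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
By \eqref{growth} and \eqref{grad}, there are constants $c_\e$ such that a subsequence of $\widehat u_\e-c_\e$ converges weakly in $W^{1,p}_{\rm loc}$ to some $u$ with $\nabla u\in L^p(\Omega)$. Since $\Omega$ is Lipschitz, $u\in W^{1,p}(\Omega;\R^m)$. By \eqref{tight}, $u_\e-c_\e\to u$.

For the second claim we again take $m=1$, and set $\psi=\min\{\varphi,1\}\chi_{B_L}$. For $L$ large there is $c>0$ such that
\[
\int\psi(\xi)\chi_{G_k}(x+s\xi)\,d\xi\ge2c\quad\hbox{for all $k$, all $x\in G_k$ and small $\e$}.
\]
If $\ell=\e$ this follows from $\theta_\e\ge\theta_0$ and the continuity of translations in $L^1$. If $\ell=\delta$ it follows from the compactness of $\overline E/\Z^d$, since the integral is continuous in $(x,s)$ and increasing in $L$. Choose $B\supset Q+B_{sL}$ and $\eta\le cs^d$ in \eqref{poinc}. Using only those $\xi$ for which $v(x+s\xi)\in I$, we get for $x\in G_k\cap Q$
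\[
c\dist(v(x),I)^p\le\int\varphi(\xi)\chi_{G_k\cap B}(x+s\xi)|v(x+s\xi)-v(x)|^pd\xi .
\]
Integrating, and summing in $k$, gives $\|u_\e-\widehat u_\e\|_{L^p(\Omega'\cap E_\e)}\le C\e$, which proves the claim.

Finally, let $E$ not be $\kappa$-connected. A level set of a non-constant function with zero energy gives $A\subset E$ with $\En_\kappa(\chi_A;E)=0$, such that $A$ and $E\setminus A$ both meet some ball $B$ in measure at least $c>0$. Enumerate as $k_i$ the points of $\Z^d\cap\delta^{-1}\Omega$, and set $u_\e=\sum_i2^i\chi_{\delta(A+k_i)}$. Then $\En_\e(u_\e;\delta E)=0$. Looking at the $i$-th binary digit, we see that $u_\e$ differs from any given constant by at least $\frac12$ on a subset of $\delta E\cap\delta(k_i+B)$ of measure $c\delta^d$. Since every measurable function is a limit in measure of uniformly continuous ones, no subsequence of $u_\e-c_\e$ can satisfy \eqref{conv}.
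\end{proof}

\begin{Remark}\label{ident}
If the energies are bounded and $u_\e\to u$, then $u\in W^{1,p}(\Omega;\R^m)$ and $\widehat u_\e\rightharpoonup u$ in $W^{1,p}_{\rm loc}$. Indeed, if $\widehat u_\e-c_\e\rightharpoonup v$ then $\int_\Omega\chi_{E_\e}\min\{|v+c_\e-u|,1\}dx\to0$. The weak$^*$ limit of $\chi_{E_\e}$ is bounded from below, so $c_\e$ is bounded, and $u=v+c$ for each limit point $c$.
\end{Remark}

\section{Asymptotic analysis}
We first prove the two parts of Theorem \ref{main} together. In case (a) we set $\omega=1$. In case (b) we set $E=\R^d$, $\kappa=+\infty$ and $\omega=\theta^2$. We will show that
\begin{equation}\label{goal}
\Gamma\hbox{-}\lim_{\e\to0}F_\e(u)=\int_\Omega\omega\,W^\kappa_E(\nabla u)\,dx .
\end{equation}
This suffices. Indeed, if $E_\e=\R^d$ and $W=W(\xi,t)$ then $F_\e$ does not depend on $\delta$, so \eqref{goal} with $\delta=\e$ and with $\delta=\e^2$ gives $W^\infty_{\R^d}=W_{\rm hom}$.

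\subsection{The distribution of the difference quotients}
We define a length $\be$, a measure $\mm_\e$ in the variables $(x,y,y',\xi)$, a map $Y:E_\e\to\T^d$, and an unfolded version $\overline u(x,y)$ of each function $u$, extended by zero outside $\Omega$.
\begin{itemize}
\item If $\kappa<+\infty$, let $\be=\kappa\delta$, $Y(x)=x/\delta$ and $\overline u(x,y)=u(x)$. Let $\mm_\e$ be the measure $\chi_E(y)\chi_E(y')\,dx\,d\nu(\xi)$ carried by the set $\{y=x/\delta,\ y'=x/\delta+\kappa\xi\}$.
\item If $\kappa=+\infty$, let $\be=\e$ and $d\mm_\e=\chi_E(y)\chi_E(y')\,dx\,dy\,dy'd\nu(\xi)$. For $k\in\Z^d$ let $S_k:E\cap Q\to E_\e\cap\delta(k+Q)$ be an isomorphism of the normalized Lebesgue measures. In case (a) we take $S_k(y)=\delta(k+y)$. In case (b) it exists because both spaces are standard and non-atomic. We set $Y=S_k^{-1}$ on $E_\e\cap\delta(k+Q)$, and $\overline u(x,y)=u(S_k(y))$ for $x\in\delta(k+Q)$.
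\end{itemize}
We write $\overline D\phi=(\phi(x+\be\xi,y')-\phi(x,y))/\be$. Suppose that $1/\ell\in\N$ and that $\phi$ is bounded, periodic in $x$, and independent of $y$ if $\kappa<+\infty$. Then $w=\phi(\ell\,\cdot,\cdot)/\be$ is admissible in \eqref{Wk} or \eqref{Winf}, so that
\begin{equation}\label{test}
W^\kappa_E(z)\le\int_{\{x\in Q\}}W(y,y',\xi,z\xi+\overline D\phi)\,d\mm_\e .
\end{equation}

Let $A\subset\Omega$ with $|\partial A|=0$, and let $u_\e$ be measurable. We define two measures on $\T^{2d}\times\R^{d+m}$:
\begin{itemize}
\item $\pi_\e$ is the image of $dx\,d\nu$, restricted to $\{x\in(A\cap E_\e)[\e\xi]\}$, under $(Y(x),Y(x+\e\xi),\xi,D^\e_\xi u_\e(x))$;
\item $\overline\pi_\e$ is the image of $\omega(x)\mm_\e$, restricted to $\{x\in A[\be\xi]\}$, under $(y,y',\xi,\overline D\overline u_\e)$.
\end{itemize}
Note that $\int W\,d\pi_\e$ is the energy of $u_\e$ in $A$. The next lemma requires no bound on $u_\e$.

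\begin{Lemma}\label{transfer}
If one of the sequences $\pi_\e$ and $\overline\pi_\e$ converges narrowly, then so does the other, to the same limit.
\end{Lemma}

\begin{proof}
Since $\e/\be\to1$, we may replace $D^\e_\xi u_\e$ by $\frac\e\be D^\e_\xi u_\e$ in the definition of $\pi_\e$. By L\'evy's continuity theorem, it suffices to show that the difference of the integrals of each character $e^{2\pi i(j'\cdot y'-j\cdot y)+ik\cdot\xi+i\tau\cdot t}$ tends to $0$. Set
\[
b(\xi)=e^{ik\cdot\xi},\qquad g_j=\chi_{A\cap E_\e}\,e^{2\pi ij\cdot Y+i\tau\cdot u_\e/\be}.
\]
The functions $g_j$ are bounded in $L^2(\R^d)$, and the integral with respect to $\pi_\e$ is $\langle T^b_\e g_{j'},g_j\rangle$.

If $\kappa<+\infty$, the integral with respect to $\overline\pi_\e$ is $\langle T^b_{\be}g_{j'},g_j\rangle$, and we use Lemma \ref{four}(i).

If $\kappa=+\infty$, on each cube of the $\delta$-grid that does not meet $\partial A$ we have
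\[
P_\delta g_j(x)=\chi_A(x)\,\beta_\e(x)\int_{E\cap Q}e^{2\pi ij\cdot y+i\tau\cdot\overline u_\e(x,y)/\e}\,dy,
\]
where $\beta_\e=1$ in case (a) and $\beta_\e=\theta_\e$ in case (b). For each $\xi$ we have $\beta_\e(x)\beta_\e(x+\e\xi)\to\omega(x)$ in $L^1(A)$. Hence the integral with respect to $\overline\pi_\e$ is $\langle T^b_\e P_\delta g_{j'},P_\delta g_j\rangle+o(1)$, and we use Lemma \ref{four}(ii).
\end{proof}

\subsection{Liminf inequality}
Let $u_\e\to u$, with $F_\e(u_\e)$ converging to a finite limit. By Remark \ref{ident}, $u\in W^{1,p}(\Omega;\R^m)$. We pass to subsequences without relabelling.

\smallskip
\emph{Step 1: blow-up.} Let $\mu_\e(A)$ be the part of $F_\e(u_\e)$ with $x\in A$, and let $\mu_\e\overset*\rightharpoonup\mu$ in $\Omega$. It suffices to prove that $\frac{d\mu}{dx}(x_0)\ge\omega(x_0)W^\kappa_E(z)$, with $z=\nabla u(x_0)$, for almost all $x_0$. We may assume that $\mu$ has a finite density at $x_0$, that $u$ is differentiable there in the $L^1$ sense and, in case (b), that $x_0$ is a Lebesgue point of $\theta$.

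Let $U=(-1,2)^d$. For small $\rho>0$ choose $x_\e\in\delta\Z^d$ and $\rho_\e\in\ell\N$ with $x_\e\to x_0$ and $\rho_\e\to\rho$. On $U$ consider the functions $(u_\e(x_\e+\rho_\e x)-u(x_0))/\rho_\e$, the sets $(E_\e-x_\e)/\rho_\e$, and the parameters $\e/\rho_\e$ and $\delta/\rho_\e$. For every cube $U'\subset U$ we have $\limsup_\e\mu_\e(x_\e+\rho_\e U')\le\mu(x_0+\rho\overline{U'})$. We let $\rho\to0$ along a diagonal sequence and rename the rescaled objects. We are then in the following situation: the hypotheses of the theorem hold on $U$ with the constant weight $\omega=\omega(x_0)$; we have $1/\ell\in\N$; the energies on $U$ are bounded; $u_\e\to zx$; and, with $A=Q$,
\begin{equation}\label{blow}
\limsup_{\e\to0}\int W\,d\pi_\e\le\frac{d\mu}{dx}(x_0).
\end{equation}
The integrals $\int(1+|\xi|^p+|t|^p)\,d\pi_\e$ are bounded, so we may assume that $\pi_\e\to\pi$ narrowly. Then $\int|t|^pd\pi<+\infty$, and $\int W\,d\pi\le\frac{d\mu}{dx}(x_0)$ by \eqref{blow}. By Lemma \ref{transfer}, $\overline\pi_\e\to\pi$. It remains to show that $\omega W^\kappa_E(z)\le\int W\,d\pi$.

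\smallskip
\emph{Step 2: construction of a periodic test function.} The decomposition lemma \cite[Lemma 1.2]{FMP} states that a bounded sequence in $W^{1,p}$ of a cube has a subsequence which coincides, outside sets of vanishing measure, with Lipschitz functions $v_\e$ such that $|\nabla v_\e|^p$ is equi-integrable. We apply it on $Q$ to $\widehat u_\e-zx$, which tends weakly to $0$ by Remark \ref{ident}. Then $v_\e\to0$ in $L^p(Q)$. Multiplying by cut-off functions that tend to $1$ sufficiently slowly, we may also assume that $v_\e=0$ on $\partial Q$.

For $x\in Q$ set $w_\e(x,y)=(\overline u_\e(x,y)-zx-v_\e(x))/\be$. We claim that $w_\e$ is bounded in measure as $\e\to0$, on $Q\cap E_\e$ if $\kappa<+\infty$ and on $Q\times(E\cap Q)$ if $\kappa=+\infty$. In the first case this follows from \eqref{tight}. In the second, for $x\in\delta(k+Q)$ we write
\[
\overline u_\e(x,y)-\widehat u_\e(x)=(u_\e-\widehat u_\e)(S_k(y))+\big(\widehat u_\e(S_k(y))-\widehat u_\e(x)\big).
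\]
The map $(x,y)\mapsto S_k(y)$ sends $dx\,dy$ to a measure on $E_\e$ with uniformly bounded density, so \eqref{tight} applies to the first term. The second term is $O(\delta)$ in $L^p$ by \eqref{grad}. This proves the claim.

Choose $M_\e\to+\infty$ so slowly that
\begin{equation}\label{slow}
\int\min\{|t|,M_\e\}^pd\overline\pi_\e\to\int|t|^pd\pi,\qquad M_\e^p\int|Q\setminus Q[\be\xi]|\,d\nu\to0 .
\end{equation}
Let $w'_\e$ be obtained by truncating each component of $w_\e$ at $\pm M_\e$. We extend $v_\e$ and $w'_\e$ periodically in $x$, and set
\[
\phi_\e=v_\e+\be w'_\e,\qquad Z_\e=z\xi+\overline D\phi_\e .
\]

\emph{Step 3: passage to the limit.} By the claim in Step 2, $Z_\e=\overline D\overline u_\e$ on $\{x\in Q\}$ outside a set of vanishing $\mm_\e$-measure. So the image of $\omega\mm_\e$, restricted to $\{x\in Q\}$, under $(y,y',\xi,Z_\e)$ converges narrowly to $\pi$. Since truncation is $1$-Lipschitz,
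\[
|Z_\e|\le C\Big(|\xi|+|D^{\be}_\xi v_\e|+\min\{|\overline D\overline u_\e|,M_\e\}\,\chi_{Q[\be\xi]}+M_\e\,\chi_{Q\setminus Q[\be\xi]}\Big).
\]
The $p$-th power of each term on the right is uniformly integrable. For the second term we use $|D^{\be}_\xi v_\e(x)|^p\le|\xi|^p\int_0^1|\nabla v_\e(x+r\be\xi)|^pdr$. For the last two we use \eqref{slow}, recalling that convergence in distribution together with convergence of the integrals implies uniform integrability of non-negative functions. By \eqref{test} and \eqref{growth},
\[
\omega W^\kappa_E(z)\le\lim_{\e\to0}\int_{\{x\in Q\}}W(y,y',\xi,Z_\e)\,\omega\,d\mm_\e=\int W\,d\pi .
\]
This proves the lower bound in \eqref{goal}.

\subsection{Limsup inequality}
The function $W^\kappa_E$ is an infimum of continuous functions, and $0\le W^\kappa_E(z)\le C(1+|z|^p)$. So the right-hand side of \eqref{goal} is upper semicontinuous in $W^{1,p}$, and it suffices to treat a piecewise-affine Lipschitz function $u$ on $\R^d$. Let $\nabla u=z_j$ on finitely many disjoint open sets $\Omega_j$ that cover $\Omega$ up to a null set. Let $N_j$ and $w_j$ be almost optimal for $W^\kappa_E(z_j)$. By mollification and dominated convergence we may take $w_j$ smooth. Set
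\[
u_\e(x)=u(x)+\be\,w_j(x/\ell,Y(x))\quad\hbox{on }\Omega_j\cap E_\e,
\]
where the second argument is absent if $\kappa<+\infty$, and $u_\e=u$ elsewhere. Then $u_\e\to u$ uniformly and $|D^\e_\xi u_\e|\le C(1+|\xi|)$. At the points seen by $\mm_\e$ we have $\overline u_\e(x,y)=u(x)+\be w_j(x/\ell,y)+o(\e)$, locally uniformly in $\Omega_j$.

For a function $\Psi(y,y',\xi,t)$, let $I_j(\Psi)$ be the normalized integral in \eqref{Wk} or \eqref{Winf}, computed with $\Psi$, $z_j$, $N_j$ and $w_j$. By the weak convergence of rapidly oscillating periodic functions,
\[
\int\Psi\,d\overline\pi_\e\to\sum_jI_j(\Psi)\int_{\Omega_j}\omega\,dx
\]
for all bounded continuous $\Psi$, where $A=\Omega$. By Lemma \ref{transfer} the same holds for $\pi_\e$. Since $W\le C(1+|\xi|^p)$ on the support of $\pi_\e$, and the $\xi$-marginal of $\pi_\e$ is at most $|\Omega|\nu$, we may take $\Psi=W$. Thus $F_\e(u_\e)\to\sum_jI_j(W)\int_{\Omega_j}\omega\,dx$, and Theorem \ref{main} is proved. \qed

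\begin{Remark}\label{cara}
If $d\nu=\varphi\,d\xi$, it is enough that $W$ be measurable in $(y,y')$ and continuous in $(\xi,t)$. Continuity in $(y,y')$ was used only to pass to the limit in integrals of $\min\{W,M\}$ along narrowly convergent measures. The $(y,y')$-marginals of these measures are dominated by a multiple of the Lebesgue measure, or by the image of $\varphi(\xi)\,dx\,d\xi$, with $x$ in a bounded set, under $(x/\delta,x/\delta+s\xi)$, where $s$ is bounded away from $0$. Approximating $\varphi$ in $L^1$ by bounded functions with compact support, we see that they are uniformly absolutely continuous. By the Scorza-Dragoni and Tietze theorems, $\min\{W,M\}$ agrees with a continuous function with values in $[0,M]$, except for $(y,y')$ in a set of arbitrarily small measure. So the same limits hold.
\end{Remark}

From now on we are in the model case. The energies do not change if $\nu$ is replaced by its even part, and by Lemma \ref{four} neither does the validity of \eqref{R}. In Sections \ref{s-nec} and \ref{s-deg} we therefore take $\nu$ even. Truncation decreases the energies, and the values outside $E_\e$ are irrelevant. Hence, to prove a lower bound at a bounded function, or by an $L^p$-lower semicontinuous functional, we may assume that
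\begin{equation}\label{trunc}
\sup_\e\|u_\e\|_\infty<+\infty\quad\hbox{and}\quad u_\e\to u\hbox{ in }L^p(\Omega).
\end{equation}

\subsection{Necessity of the condition on the kernel}\label{s-nec}
\begin{proof}[Proof of Theorem \ref{nec}]
Take $|k_n|\to+\infty$ with $|\widehat\nu(k_n)|\ge c>0$. Up to subsequences, $e^{ijk_n\cdot\xi}\overset*\rightharpoonup g_j$ in $L^\infty(\nu)$ for all $j\in\Z$. We have $g_0=1$, $g_1\ne0$ and $g_j(-\xi)=\overline{g_j(\xi)}$. If $N(n)$ grows fast enough, the vectors $q_n=k_{N(n)}-k_n$ satisfy
\[
|q_n|\to+\infty,\qquad e^{ijq_n\cdot\xi}\overset*\rightharpoonup|g_j|^2\quad\hbox{for all }j .
\]
Let $a(s)=\sum_ja_je^{ijs}$ be the characteristic function of $[0,\pi]+2\pi\Z$, and let $\gamma=\sum_j|a_j|^2|g_j|^2$. Since $a_0=\frac12$, $a_1\ne0$ and $\nu(\{0\})=0$, there is $z$ with
\begin{equation}\label{gap}
\int|z\cdot\xi|^p\gamma\,d\nu>\frac14\int|z\cdot\xi|^pd\nu .
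\end{equation}
Let $b(\xi)=|z\cdot\xi|^{p-2}z\cdot\xi$ and $r_n(s)=\int b(\xi)a(s+q_n\cdot\xi)\,d\nu$. The $j$-th Fourier coefficient of $r_n$ is bounded by $C|a_j|$ and tends to $a_j\int b|g_j|^2d\nu$. This limit is zero because $b$ is odd and $|g_j|$ is even. So $r_n\to0$ in $L^2(0,2\pi)$. Choose $n=n(\e)\to+\infty$ with $\|r_n\|_2\le\e^2$, and set
\[
\chi_{E_\e}(x)=a(q_n\cdot x/\e),\qquad\delta=\e|q_n|^{-1/2}.
\]
The period of these laminates is $o(\delta)$, so (N) holds with $\theta=\frac12$.

Let $u_\e=z\cdot x+v_\e$ satisfy \eqref{trunc} with $u=z\cdot x$. Take $\zeta\in C^\infty_c(\Omega;[0,1])$ and set $\zeta_\e=\zeta\chi_{E_\e}$. By convexity,
\[
F_\e(u_\e)\ge\int\!\!\int\zeta_\e(x)\zeta_\e(x+\e\xi)\big(|z\cdot\xi|^p+p\,b(\xi)D^\e_\xi v_\e(x)\big)dx\,d\nu .
\]
By the symmetry $(x,\xi)\mapsto(x+\e\xi,-\xi)$, the term containing $v_\e$ equals
\[
-\frac{2p}\e\int v_\e\zeta_\e\int b(\xi)\zeta_\e(x+\e\xi)\,d\nu\,dx=-\frac{2p}\e\int v_\e\zeta_\e\big(\zeta\,r_n(q_n\cdot x/\e)+O(\e)\big)dx,
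\]
and tends to $0$. The other term is $\int\zeta^2dx\int|z\cdot\xi|^p\sum_j|a_j|^2e^{ijq_n\cdot\xi}d\nu+o(1)$, and tends to $\int\zeta^2dx\int|z\cdot\xi|^p\gamma\,d\nu$. We let $\zeta\uparrow1$ and use \eqref{gap}.
\end{proof}

\subsection{$\Gamma$-convergence without connectedness}\label{s-deg}
Without connectedness there is no Poincar\'e inequality. The next lemma shows that almost optimal correctors can nevertheless be bounded independently of the set. We write $\Delta w=w(y+\kappa\xi)-w(y)$, and denote by $\nn$ the measure $\chi_E(y)\chi_E(y+\kappa\xi)\,dy\,d\nu$ on $\T^d\times\R^d$. Then $f^\kappa_E(z)=\inf_wJ(w)$, where $J(w)=\int|z\cdot\xi+\Delta w|^pd\nn$.

\begin{Lemma}\label{bdd}
Assume \eqref{R}. For all $\kappa_0,\eta>0$ there is $M$ such that $\inf_{|w|\le M}J(w)\le f^\kappa_E(z)+\eta$ for all measurable periodic $E$, all $\kappa\ge\kappa_0$ and all $|z|\le1$. Consequently, $f^\kappa_E(z)$ is a continuous function of $(\kappa,\chi_E)\in(0,+\infty)\times L^1(Q)$.
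\end{Lemma}

\begin{proof}
Fix $\gamma,L>0$. The number of $k\in\Z^d$ with $|\widehat\nu(2\pi\kappa k)|>\gamma$ is bounded uniformly for $\kappa\ge\kappa_0$. By Parseval's identity there is $\alpha=\alpha(\gamma,\kappa_0)>0$ such that
\begin{equation}\label{small}
\langle T^1_\kappa\chi_A,\chi_A\rangle\le\gamma|A|+C_{\gamma,\kappa_0}|A|^2\le2\gamma|A|\quad\hbox{if }A\subset\T^d,\ |A|\le\alpha .
\end{equation}
Let $J(w)\le J(0)$. Then $\nn(\{|\Delta w|>L\})\le CL^{-p}$. For $j\in\Z$ set $I_j=[jL,(j+2)L)$ and $A_j=\{w\in I_j\}$, so that $\sum_j|A_j|=2$. Let $H$ be the union of the intervals $I_j$ with $|A_j|>\alpha$, and define
\[
\widetilde w(y)=|H\cap(-\infty,w(y)]|\in[0,4L/\alpha].
\]
If $|\Delta w|\le L$, then $y$ and $y+\kappa\xi$ lie in a common set $A_j$. If moreover $|A_j|>\alpha$, then $\Delta\widetilde w=\Delta w$. By \eqref{small}, $\nn(\{\Delta\widetilde w\ne\Delta w\})\le CL^{-p}+4\gamma$. Since $\Delta\widetilde w$ always lies between $0$ and $\Delta w$,
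\[
J(\widetilde w)\le J(w)+\int_{\{\Delta\widetilde w\ne\Delta w\}}|\xi|^pd\nn .
\]
As $\nn\le dy\,d\nu$, the last term is at most $\eta$ for $L$ large and $\gamma$ small. This proves the first claim.

For the second, it suffices to show that the functions $(\kappa,\chi_E)\mapsto J(w)$, with $|w|\le M$, are equicontinuous. With a uniformly small error we may restrict $\xi$ to a ball, and replace $|z\cdot\xi+t-s|^p$ by a polynomial in $(\xi,s,t)$. We obtain a finite sum of terms $\langle T^b_\kappa(\chi_Ew^i),\chi_Ew^j\rangle$, and these are equicontinuous by Lemma \ref{four}(i).
\end{proof}

The lower bound is a non-local version of the classical duality argument with divergence-free fields \cite{JKO}; see also \cite{FBS}. It holds in every regime.

\begin{Lemma}\label{dual}
Suppose that $f_E^{\e/\delta}\to f$ pointwise, and let $V$ be the orthogonal complement of $\{f=0\}$. If $u_\e\to u$ and $\Lambda=\liminf_\e F_\e(u_\e)<+\infty$, then $\nabla_Vu\in L^p(\Omega;V)$ and $\int_\Omega f(\nabla_Vu)\,dx\le\Lambda$.
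\end{Lemma}

\begin{proof}
We assume \eqref{trunc} and that $\Lambda$ is a limit. Fix $z$, and take $\kappa=\e/\delta$ in the definitions of $\nn$ and $\Delta$. Let $Z_\e$ be the element of least norm in the closure of $\{z\cdot\xi+\Delta w\}$ in $L^p(\nn)$, extended by zero. Set $\Phi_\e=p|Z_\e|^{p-2}Z_\e$. This function is odd under $(y,\xi)\mapsto(y+\kappa\xi,-\xi)$, and $\int\Phi_\e\Delta w\,d\nn=0$ for all $w$. Therefore
\begin{equation}\label{div}
\int\Phi_\e(y,\xi)\,d\nu(\xi)=0\quad\hbox{for almost all }y.
\end{equation}
The fields $j_\e(y)=\int\Phi_\e(y,\xi)\xi\,d\nu$ are bounded by $C|z|^{p-1}$ in $L^{p'}(Q)$, and $z\cdot\int_Qj_\e\,dy=pf^{\e/\delta}_E(z)$. Up to subsequences, $j_\e(x/\delta)$ converges weakly in $L^{p'}(\Omega)$ to a constant $q$, with $|q|\le C|z|^{p-1}$ and $q\cdot z=pf(z)$.

Let $\zeta\in C^\infty_c(\Omega;[0,1])$. By oddness and \eqref{div},
\[
\int\!\!\int\zeta(x)\zeta(x+\e\xi)\Phi_\e\big(\tfrac x\delta,\xi\big)D^\e_\xi u_\e\,dx\,d\nu=-2\int\!\!\int u_\e\zeta\,\Phi_\e\big(\tfrac x\delta,\xi\big)D^\e_\xi\zeta\,dx\,d\nu\to-\int u\,q\cdot\nabla(\zeta^2)\,dx .
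\]
Here we used that $\sup_x|D^\e_\xi\zeta-\nabla\zeta\cdot\xi|\to0$ in $L^p(\nu)$. Also, by symmetry,
\[
\int\!\!\int\zeta(x)\zeta(x+\e\xi)\big|Z_\e\big(\tfrac x\delta,\xi\big)\big|^pdx\,d\nu\le\int\!\!\int\zeta(x)^2\big|Z_\e\big(\tfrac x\delta,\xi\big)\big|^pdx\,d\nu\to f(z)\int\zeta^2dx .
\]
Now take finitely many vectors $z_i$ and functions $\zeta_i$ with disjoint supports. The inequality $|t|^p\ge\Phi_\e t-(p-1)|Z_\e|^p$ gives
\[
\Lambda\ge\sum_i\int\big(-u\,q_i\cdot\nabla(\zeta_i^2)-(p-1)f(z_i)\zeta_i^2\big)dx .
\]
Let the supports lie in $\Omega'\Subset\Omega$. Translating all the $\zeta_i$ together and averaging, we may replace $u$ by a mollification $u_\eta$ with $\eta<\dist(\Omega',\partial\Omega)$. Then
\[
\Lambda\ge\sum_i\int\zeta_i^2\big(f(z_i)+q_i\cdot(\nabla u_\eta-z_i)\big)dx .
\]
Let the $\zeta_i$ approximate the characteristic functions of small cubes filling $\Omega'$, and let $z_i$ be a value of $\nabla u_\eta$ in the $i$-th cube. We get $\Lambda\ge\int_{\Omega'}f(\nabla u_\eta)\,dx$. Since $f^{1/p}$ is a seminorm, and a norm on $V$, the claim follows as $\eta\to0$ and $\Omega'\uparrow\Omega$.
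\end{proof}

\begin{Lemma}\label{dense}
If $u\in L^p(\Omega)$ and $G_\sigma(u)<+\infty$, there are $u_n\in C_c^\infty(\R^d)$ with $u_n\to u$ in $L^p(\Omega)$ and $G_\sigma(u_n-u)\to0$.
\end{Lemma}

\begin{proof}
Multiplication by smooth functions preserves the finiteness of $G_\sigma$. By a partition of unity we may assume that $u$, extended by zero, vanishes outside a small ball $B_r(x_0)$. Since $\Omega$ is Lipschitz, there is a mollifier $\varrho$ such that $x+\tau\operatorname{supp}\varrho\subset\Omega$ for $x\in\overline\Omega\cap B_{3r}(x_0)$ and small $\tau>0$. Set $\mathcal M_\tau g(x)=\int\varrho(h)g(x+\tau h)\,dh$. For $0\le t\le r$ we have $D^t_e\mathcal M_\tau u=\mathcal M_\tau(\chi_{\Omega[te]}D^t_eu)$ on $\Omega[te]$, whenever $D^t_eu\in L^p$. For $t>r$, the operator $D^t_e$ is bounded on $L^p$ by $2/r$. The claim follows by dominated convergence as $\tau\to0$.
\end{proof}

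\begin{proof}[Proof of Theorem \ref{deg}]
The lower bound follows from Lemmas \ref{bdd} and \ref{dual}. For the upper bound, apply Lemma \ref{dense} with $\sigma$ carried by the points $(e,0)$, where $e$ runs over an orthonormal basis of $V$. This reduces the problem to smooth, and then to piecewise-affine, functions $u$. Let $\nabla u=z_j$ on $\Omega_j$, and let $w_j$ be almost optimal for $f^\kappa_E(z_j)$. Set $u_\e=u+\e\sum_j\chi_{\Omega_j}w_j(\cdot/\delta)$. Then $|D^\e_\xi u_\e|\le C(1+|\xi|)$, so the interactions between different sets $\Omega_j$ are negligible. By periodicity and the continuity of $J$ in $\kappa$, $F_\e(u_\e)\to\sum_j|\Omega_j|J(w_j)$, where $J(w_j)$ is computed at $z_j$ and $\kappa$. This gives the upper bound.

It remains to identify $V$. Suppose that $z\cdot k=0$ whenever $\dist(K,K+k)<\kappa$. Then the function equal to $-z\cdot(y-k)/\kappa$ on each $K+k$ has $J(w)=0$. Conversely, suppose that $f^\kappa_E(z)=0$, $\dist(K,K+k)<\kappa$ and $z\cdot k=1$. Take $w_n$ with $J(w_n)\to0$. Let $h_n$ be $z\cdot y+\kappa w_n$, minus its median on $K$, truncated to $[0,1]$. Then $h_n=0$ on at least half of $K$ and $h_n=1$ on at least half of $K+k$. Its energy on the $\kappa$-connected set $K\cup(K+k)$ tends to $0$. This contradicts Lemma \ref{rigid}.
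\end{proof}

\subsection{The regime $\e\ll\delta$}
\begin{proof}[Proof of Theorem \ref{resc}]
\emph{Step 1: reduction to a lattice energy.} We use the non-local Poincar\'e inequality on the connected Lipschitz set $K$ (see \cite{P2} and \cite[Chapter 4]{AABPT}): for small $s$,
\[
\int_K|v-v_K|^pdx\le\frac C{s^{d+p}}\int_K\int_{K\cap B_s(x)}|v(y)-v(x)|^pdy\,dx,
\]
where $v_K$ is the mean of $v$. Let $A$ be the union of the inclusions $\delta(K+i)$ contained in $\Omega$. On each of them, let $\Pi u$ be equal to the mean $U_i$ of $u$. Scaling the inequality above, with $s=r\kappa_\e$, gives
\begin{equation}\label{intra}
\|u-\Pi u\|^p_{L^p(A)}\le C\delta^pF_\e(u).
\end{equation}
Let $D_0>0$ be the least distance between two of the sets $K+k$. Interactions between different inclusions have $|\xi|\ge D_0/\kappa_\e$. By \eqref{intra}, their contribution to $\En_\e(u-\Pi u;A)$ is at most
\[
\frac{2^p}{\e^p}\,\nu(\{|\xi|\ge D_0/\kappa_\e\})\,\|u-\Pi u\|^p_{L^p(A)}\le CF_\e(u)\int_{\{|\xi|\ge D_0/\kappa_\e\}}|\xi|^pd\nu=o(1)F_\e(u).
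\]
Only these interactions contribute to the energy of $\Pi u$. By Minkowski's inequality,
\begin{equation}\label{lattice}
\sum_{k\ne0}c^\e_k\sum_i\delta^d\Big|\frac{U_{i+k}-U_i}\delta\Big|^p=\En_\e(\Pi u;A)\le(1+o(1))F_\e(u)
\end{equation}
uniformly in $u$, where the sum is over pairs of inclusions in $A$. The error is multiplicative, so \eqref{lattice} can be divided by any $\lambda_\e$.

If $c^\e_{e_i}\ge c\lambda_\e$ for all $i$, then $\lambda_\e$ is bounded, and \eqref{lattice} bounds the gradient of the multilinear interpolation of the values $U_i$ in $L^p_{\rm loc}$. Together with \eqref{intra}, this proves the compactness claim.

\smallskip
\emph{Step 2: lower bound.} The functional $G_\sigma$ is lower semicontinuous in $L^p$ by Fatou's lemma, so we assume \eqref{trunc}. Let $\Omega''\Subset\Omega'\Subset\Omega$. Let $\widetilde u_\e$ be equal to $U_i$ on $\Omega'\cap\delta(i+Q)$, and to $0$ outside $\Omega'$. Then $\widetilde u_\e\to u\chi_{\Omega'}$ in $L^1$. Let $\varrho_\eta$ be a mollifier with $\eta<\dist(\Omega'',\partial\Omega')$. By \eqref{lattice} and Jensen's inequality,
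\[
(1+o(1))F_\e(u_\e)\ge\int_\Sigma\|D^t_e\widetilde u_\e\|^p_{L^p(\Omega'[te])}d\sigma_\e\ge\int_\Sigma\|D^t_e(\varrho_\eta*\widetilde u_\e)\|^p_{L^p(\Omega''[te])}d\sigma_\e .
\]
Since $\varrho_\eta*\widetilde u_\e$ converges in $C^1(\R^d)$, the last integrand converges uniformly on $\Sigma$ to a continuous function. Hence
\[
\liminf_{\e\to0}\frac{F_\e(u_\e)}{\lambda_\e}\ge\int_\Sigma\|D^t_e(\varrho_\eta*u)\|^p_{L^p(\Omega''[te])}d\sigma .
\]
We conclude by letting $\eta\to0$, using Fatou's lemma, and then $\Omega''\uparrow\Omega$.

\smallskip
\emph{Step 3: upper bound.} By Lemma \ref{dense} we may take $u\in C^\infty_c(\R^d)$. Set $u_\e=u(\delta i)$ on $\delta(K+i)$, and $u_\e=u$ elsewhere. Only pairs of inclusions with $\delta|k|\le R_\Omega$ contribute to the energy. The functions $D^t_eu$ are uniformly bounded and uniformly Lipschitz. So, for every bounded open set $\Omega^*\supset\overline\Omega$ and small $\e$,
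\[
F_\e(u_\e)\le\int_\Sigma\big(\|D^t_eu\|^p_{L^p(\Omega^*[te])}+C\delta\big)d\sigma_\e .
\]
We divide by $\lambda_\e$, let $\e\to0$, and then let $\Omega^*\downarrow\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nolimit}]
We use thin walls crossed by channels of volume fraction $\vartheta$. Such a wall has conductivity of order $\vartheta^2$ if the kernel does not resolve the channels, and of order $\vartheta$ if it does. We choose inductively, in this order, $0<t_n\le4^{-n}$, $N_n\in\N$ and $\kappa'_n\le1/n$. Set
\[
I_n=(2^{-n},2^{-n}+t_n^3),\qquad L_n=\tfrac1{N_n}([0,t_n^2]+\Z),\qquad E^n=\R^2\setminus\bigcup_{j\le n}(I_j+\Z)\times(\R\setminus L_j),
\]
and $E=\bigcap_nE^n$.

Let $\kappa_n=t_n^3/3$. Let $v_n(x_1)$ be continuous, increase linearly by $1$ across the middle third of each interval of $I_n+\Z$, and be constant in between, with $v_n(0)=0$. If $|\xi|<1$ and $D^{\kappa_n}_\xi v_n(x)\ne0$, then both $x$ and $x+\kappa_n\xi$ lie in $(I_n+\Z)\times\R$. As $N_n\to+\infty$, $\chi_{L_n\times L_n}\overset*\rightharpoonup t_n^4$. So the upper limit of the energy per cell of $v_n$ on $E^n$ is at most $\pi t_n^4t_n^3\kappa_n^{-2}=9\pi t_n$. We take $N_n$ so large that this energy is at most $30t_n$. Since $E\subset E^n$, the functions $\delta_nv_n(x_1/\delta_n)$ have vanishing energy for $\e=\kappa_n\delta_n$, and they converge uniformly to $x_1$.

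We impose a second condition on $N_n$. Consider either of the two strips of width $t_n^3$ adjacent to $I_n\times(0,1)$; they are never perforated. We require that, for every $H^1$ function $v$ on this strip, the means of its trace on the common side over $(0,1)$ and over $L_n\cap(0,1)$ differ by at most $2^{-n}\|\nabla v\|_2$. This holds for $N_n$ large, by the compactness of the trace operator and since $t_n^{-2}\chi_{L_n}\rightharpoonup1$.

Let $v$ be locally $H^1$ on $E^n$, with $v-x_1$ periodic, and let $g=\|\nabla v\|_{L^2(E^n\cap Q)}$. The mean of $v$ in $x_2$ increases by $1$ from $x_1=0$ to $x_1=1$. Outside the walls it varies in total by at most $g$. Across $I_j$, the mean over $L_j$ varies by at most $t_j^{1/2}g\le2^{-j}g$, by the Cauchy--Schwarz inequality. Hence $1\le g+3g\sum_j2^{-j}\le4g$.

Now take almost minimizers $w_\kappa$ for $f^\kappa_{E^n}(e_1)$, and let $\kappa\to0$. We apply to $x_1+\kappa w_\kappa$ Theorems \ref{comp} and \ref{main}(b) without holes, the first on the interior of $E^n\cap(-1,2)^2$ and the second on the interior of $E^n\cap Q$. Both are connected Lipschitz sets, and the limit is a function $v$ as above. We get
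\[
\liminf_{\kappa\to0}f^\kappa_{E^n}(e_1)\ge\frac\pi4\cdot\frac1{16}>\frac1{25}.
\]
Choose $\kappa'_n\le1/n$ with $f^{\kappa_n'}_{E^n}(e_1)>\frac1{25}$. By Lemma \ref{bdd}, if all the subsequent $t_j$ are small enough then $f^{\kappa_n'}_E(e_1)\ge\frac1{50}$. The functions $f_E^{\kappa'_n}$ are convex and locally equibounded, so every subsequence has a pointwise convergent subsequence. By Lemma \ref{dual}, the $\Gamma$-liminf at $x_1$ along $(\kappa'_n\delta_n,\delta_n)$ is at least $|\Omega|/50$.
\end{proof}

\end{document}
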